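\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\supp}{\operatorname{supp}}

\title[Failure of radial confinement]{Failure of radial confinement for compactly supported single-signed axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an axisymmetric Euler flow without swirl in $\R^3$ whose initial vorticity is bounded, nonnegative and compactly supported away from the axis, and whose vorticity maximum tends to infinity as $t\to\infty$. The radius of the support also tends to infinity, and the initial support can be placed in any neighborhood of a circle. Hence the confinement estimate of Maffei and Marchioro cannot be improved to a bound uniform in time, and unbounded vortex stretching from localized data does not require vorticity of both signs. The solution consists of infinitely many thin vortex rings, which carry and release one another. A main ingredient is an estimate confining the entire support of a thin ring in a decaying external flow, on time intervals of arbitrary length.
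\end{abstract}

\maketitle

\section{Introduction}

An axisymmetric flow without swirl in $\R^3$ has, in cylindrical coordinates, velocity $u=u^r(r,z,t)\mathbf{e}_r+u^z(r,z,t)\ez$ and vorticity $\omega\,\mathbf{e}_\theta$, where $\omega=\partial_zu^r-\partial_ru^z$. For such flows the incompressible Euler equations become
\begin{equation}\label{eq:euler}
(\partial_t+u^r\partial_r+u^z\partial_z)\,\xi=0,\qquad \xi:=\frac{\omega}{r},
\end{equation}
with $u$ determined by the Biot--Savart law. If the initial relative vorticity $\xi_0$ is bounded and compactly supported, there is a unique global solution \cite{UY,Danchin}. Since $\omega=r\xi$, the vorticity can become large only through the outward motion of particles that carry it. We study whether this motion can continue indefinitely when $\xi_0$ has one sign.

\subsection*{Vortex stretching with two signs}

For sign-changing data, the optimal growth rate is now known. Childress \cite{Chs} predicted the rate $t^{4/3}$ for $\|\omega(\cdot,t)\|_{L^\infty}$. Lim--Jeong \cite{LJ} proved it as an upper bound for compactly supported data, and Shao--Wei--Zhang \cite{SWZ} and Egamberganov--Yao \cite{EY} treated data without compact support. Egamberganov \cite{E} obtained upper bounds for unbounded $\xi_0$. Lower bounds were developed by Choi--Jeong \cite{ChJ}, Gustafson--Miller--Tsai \cite{GMT}, Egamberganov--Yao \cite{EY} and Cao--Fan--Qin \cite{CFQ}. Recently, del Pino--Juneman--Musso--Wei \cite{dPJMW} constructed a solution attaining $t^{4/3}$.

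All of these lower bounds concern vorticity that is odd in $z$. Two rings of opposite sign then push each other outward, and the radial moment $\iint r^2|\omega|\,drdz$ grows without bound.

\subsection*{Confinement of single-signed vorticity}

If $\omega_0\ge0$, the radial moment is the conserved impulse, so any outward motion must be compensated by inward motion elsewhere. Let $\mathcal R(t)$ be the largest value of $r$ on the support of $\omega(\cdot,t)$. For compactly supported data, Maffei--Marchioro \cite{MM} proved
\begin{equation}\label{eq:MM}
\mathcal R(t)\lesssim 1+t^{1/4}\log(e+t),
\end{equation}
and the same bound follows for the vorticity maximum. This is the axisymmetric counterpart of the planar confinement estimates of Marchioro \cite{Mar} and Iftimie--Sideris--Gamblin \cite{ISG}. See \cite{CFW} for a recent planar improvement and \cite{Lim} for higher dimensions.

The support can grow linearly in the \emph{axial} direction, as shown by Choi--Jeong \cite{ChJ2} near Hill's vortex and by Guo--Jeong--Zhao \cite{GJZ} for thin rings. Such filamentation does not by itself amplify $\omega$. In the leapfrogging motions constructed in \cite{DdPMW,GHH}, the radii oscillate but remain bounded. To our knowledge, it has remained open whether $\mathcal R(t)$ is bounded for all data covered by \eqref{eq:MM}. We show that it is not.

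\subsection*{The role of compact support}

Compact support is the source of the difficulty. No wide ring is available initially to pull particles away from the axis, so every large radius has to be produced by the dynamics. Moreover, single-signed vorticity travels along the axis, and a passive particle is soon left behind by the rings acting on it. We therefore use infinitely many, increasingly slow, groups of rings. Any filament shed by one group could be stronger than a later group, so concentration of most of the vorticity is not enough. We must control the entire support of every ring for all time.

\section{Main results and proof strategy}

Let $\Pi:=\{(r,z):r>0,\ z\in\R\}$.

\begin{theorem}\label{thm:main}
Let $\mathcal U\subset\Pi$ be a nonempty open set. There exists $\omega_0$, compactly supported in $\mathcal U$ and with $0\le\omega_0/r\le1$, whose global solution has the following property. For every $M>0$ there is $t_M$ such that
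\begin{equation}\label{eq:main}
\Big\|\frac{\omega(\cdot,t)}{r}\Big\|_{L^\infty(\{r\ge M\})}\ge\frac1{64}\qquad\text{for all }t\ge t_M.
\end{equation}
In particular,
\[
\lim_{t\to\infty}\mathcal R(t)=\infty,\qquad \lim_{t\to\infty}\|\omega(\cdot,t)\|_{L^\infty(\R^3)}=\infty.
\]
\end{theorem}

\begin{corollary}\label{cor:smooth}
For every nonempty open $\mathcal U\subset\Pi$ and every $K>0$, there is $\omega_0\in C_c^\infty(\mathcal U)$ with $0\le\omega_0/r\le1$ and $\sup_{t\ge0}\|\omega(\cdot,t)\|_{L^\infty}\ge K$.
\end{corollary}

\begin{remark}
The datum in Theorem~\ref{thm:main} belongs to the classes considered in \cite{MM,LJ,EY,E}, but we do not claim that it is smooth. The proof gives no rate, and it does not decide whether the exponent in \eqref{eq:MM} is sharp for compactly supported data.
\end{remark}

\subsection{Proof strategy}

The fluid ahead of a traveling ring moves outward. A particle that could keep pace with the ring would therefore reach arbitrarily large radii. A passive particle cannot do this, but a second ring can. If its core has size $e^{-\lambda}$ and its circulation is of order $1/\lambda$, it has a self-induced speed of order one, and it hardly affects the rest of the flow.

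That speed decreases as the radius increases, so one such ring is not enough. We use a \emph{relay} of rings $1,\dots,N$, each much weaker and thinner than the previous one, moving ahead of a driving ring $0$. Ring $k$ carries all the later rings in its immediate neighborhood. At a prescribed time it releases ring $k+1$, which takes over the remaining ones. The speeds are alternately larger and smaller than that of the driver. Thus the ring currently carrying the others stays just ahead of the driver, and gains radius at each step. The releases are arranged simultaneously by a topological argument. Finally, we superpose infinitely many relays, on separated time scales.

To prevent filamentation, we solve backward from a distant time at which each ring is an exact maximizer of energy minus a multiple of impulse. The energy deficit is a nonnegative function, so its first variation is bounded by its square root. This shows that the core translates rigidly, in a weak sense, up to an error that is integrable in time. A scaling identity keeps the deficit small while the radius changes. An exponentially weighted estimate then confines the whole support. No uniqueness or nondegeneracy of the maximizer is needed.

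Several ingredients have well-known antecedents. Variational vortex rings are classical \cite{FT}. Concentration by energy goes back to Turkington \cite{Tur} and Benedetto--Caglioti--Marchioro \cite{BCM1}; see also \cite{BCM2,GJZ}, where a virial identity related to ours appears in \cite{GJZ}. Our weighted estimate is a version of the tail estimates in \cite{Mar,ISG}. Construction backward from large times is standard for multi-solitons \cite{Merle}, also in combination with topological shooting \cite{CMM}, and was used for planar vortices in \cite{DdPMP}.

\subsection{Organization}
Section~\ref{sec:pre} fixes the notation and recalls the kernel estimates. Section~\ref{sec:ring} studies one thin ring in an external flow. Section~\ref{sec:relay} constructs a relay, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth}.

\section{Preliminaries}\label{sec:pre}

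\subsection*{Notation and conventions}
We use the coordinates
\[
x=(q,z),\qquad q=r^2/2,\qquad dx=dq\,dz=r\,drdz.
\]
Distances, discs $B(x,\varrho)$ and derivatives refer to these coordinates. We write $\nabla^\perp=(-\partial_z,\partial_q)$ and $\ez=(0,1)$, and we omit $dx$ and $dx\,dx'$ from integrals. Implicit constants may depend on a compact range of radii, which will be clear from the context.

\subsection*{Axisymmetric Biot--Savart law}
Equation \eqref{eq:euler} takes the form
\begin{equation}\label{eq:ham}
\partial_t\xi+\nabla^\perp\psi_\xi\cdot\nabla\xi=0,\qquad \psi_\xi(x)=\int G(x,x')\xi(x')\,dx',
\end{equation}
where, with $S^2=(r-r')^2+(z-z')^2$,
\[
G(x,x')=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{S^2}{rr'}\Big),\qquad F(s)=\int_0^\pi\frac{\cos\theta\,d\theta}{(2-2\cos\theta+s)^{1/2}}.
\]
See \cite{FeSv} for this formula and the estimates on $F$. The kernel $G$ is symmetric, positive, positive definite, and strictly decreasing in $|z-z'|$. It is invariant under vertical translations, and homogeneous of degree one under $(q,z)\mapsto(\mu^2q,\mu z)$. In particular, \eqref{eq:ham} is invariant under
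\begin{equation}\label{eq:scaling}
\xi\longmapsto v\mu^{-2}\xi(q/\mu^2,z/\mu,vt/\mu),\qquad \mu,v>0.
\end{equation}
Since $F(s)$ is the Legendre function $Q_{1/2}(1+s/2)$, near the diagonal we have
\begin{equation}\label{eq:Glog}
G=G_1\log\frac1S+G_2,\qquad G_1(x,x)=\frac r{2\pi},\quad G_2(x,x)=\frac r{2\pi}(\log 8r-2),
\end{equation}
with $G_1,G_2$ smooth and symmetric. Moreover,
\begin{equation}\label{eq:Gfar}
|\nabla G|\lesssim|x-x'|^{-1},\qquad |\nabla^mG|\lesssim_{m,\varrho}(1+|x-x'|)^{-3}\quad\text{if }|x-x'|\ge\varrho.
\end{equation}
For a vector field $V$, let $\partial_V:=V(x)\cdot\nabla_x+V(x')\cdot\nabla_{x'}$. Since $|\partial_V^mS^2|\lesssim\|V\|_{C^m}^mS^2$, we obtain
\begin{equation}\label{eq:Gsym}
|\partial_V^mG|\lesssim\|V\|_{C^m}^m\big(1+\big|\log|x-x'|\big|\big),\qquad m=1,2,\quad |x-x'|\le1.
\end{equation}
Finally, let $\lambda\ge1$, and let $0\le g\le e^{2\lambda}$ have mass $m\le1$ and support in $B(x,1)$. Splitting the integrals at $|x-x'|=e^{-\lambda}\sqrt m$ gives
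\begin{equation}\label{eq:bath}
\int\big|\log|x-x'|\big|\,g(x')\,dx'\lesssim\lambda\sqrt m,\qquad \int\frac{g(x')}{|x-x'|}\,dx'\lesssim e^\lambda\sqrt m.
\end{equation}

\subsection*{Conserved quantities and stability}
For bounded data compactly supported in $\Pi$, the solution is transported by a flow preserving $dx$. The circulation $\int\xi$ and the impulse $\int q\xi$ are conserved. If $\xi\ge0$, the inequality of Feng--\v{S}ver\'ak \cite{FeSv} therefore gives the time-independent bound
\begin{equation}\label{eq:FS}
\|u\|_{L^\infty}\lesssim\|\xi\|_{L^\infty}^{1/2}\Big(\int\xi\Big)^{1/4}\Big(\int q\xi\Big)^{1/4}.
\end{equation}

We also use the following standard stability property. Suppose that a sequence of data is uniformly bounded, is supported in a fixed compact subset of $\Pi$, and converges weakly-$*$. Then the flows converge locally uniformly, and the solutions converge weakly-$*$ at each time. Indeed, the bound on $u^r/r$ in \cite{Danchin} keeps the supports in a compact subset of $\Pi$ on bounded time intervals. The velocities are uniformly log-Lipschitz, so compactness and uniqueness apply.

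\section{A thin vortex ring in an external flow}\label{sec:ring}

In this section $L\ge2$ is fixed, $\lambda$ is large in terms of $L$, and $\eps:=e^{-\lambda}$. Constants may depend on $L$, but not on $\lambda$ or on time.

\subsection{Energy deficits}
A \emph{$\lambda$-density} is a function $f$, compactly supported in $\Pi$, with $0\le f\le e^{2\lambda}$ and $\int f=1$. We write
\[
X=(Q,Z):=\int xf,\qquad R:=\sqrt{2Q},\qquad y=(y_1,y_2):=x-X,
\]
and
\[
E(f):=\frac12\int\psi_ff,\qquad \cB(\varphi):=\int(\nabla^\perp\psi_f\cdot\nabla\varphi)f=-\frac12\iint(\partial_{\nabla^\perp\varphi}G)\,f(x)f(x').
\]
Then $\cB(q)=0$. By \eqref{eq:Gsym} and \eqref{eq:bath}, $|\cB(\varphi)|\lesssim\lambda\|\nabla\varphi\|_{C^1}$ when the support of $f$ is small. The first deficit is
\[
D(f):=e(Q)-E(f)+\eps^{1/3},\qquad e(Q):=\frac R{4\pi}\Big(\lambda+\frac32\log R+\log(8\sqrt\pi)-\frac74\Big).
\]
We note that
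\begin{equation}\label{eq:eprime}
2Qe'(Q)=e(Q)+\frac{3R}{8\pi},\qquad -e''(Q)\sim\lambda.
\end{equation}

\begin{lemma}\label{lem:conc}
There is $\ell(L)>0$ such that every $\lambda$-density with $1/L\le R\le L$ and $\supp f\subset B(X,\ell(L))$ has the following properties.
\begin{itemize}
\item[(i)] $D(f)\ge\eps^{1/3}/2$ and $\lambda\int|y|f\lesssim D(f)$.
\item[(ii)] There is $x_0\in\supp f$ with $|x_0-X|\lesssim D(f)$ and $\int_{|x-x_0|>\eps^{1/2}}f\lesssim D(f)/\lambda$.
\item[(iii)] If $D(f)\le1/\lambda$, at least half of the mass lies in an ellipse of area $16\eps^2$, centered in $\supp f$, with axes comparable to $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S_0^2=(q-q')^2/R^2+(z-z')^2$ and $J=\int|y|f$. Let $E_0$ be the energy with kernel $\frac R{2\pi}(\log(8R/S_0)-2)$. By \eqref{eq:Glog} and \eqref{eq:bath},
\begin{equation}\label{eq:frozen}
E(f)=E_0(f)+O(\lambda J).
\end{equation}
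Define $a_0$ by $\pi a_0^2R=\eps^2$. Let $f^\circ$ equal $e^{2\lambda}$ on $\{S_0(x,X)\le a_0\}$ and zero elsewhere. A direct computation gives $E_0(f^\circ)=e(Q)$.

By the Riesz rearrangement inequality and the bathtub principle \cite[Theorems 3.7 and 1.14]{LL}, for each $\sigma>0$ the integral $\iint_{S_0<\sigma}f(x)f(x')$ is at most the corresponding integral for $f^\circ$. The latter equals $1$ for $\sigma>2a_0$. Integrating against $d\sigma/\sigma$, we get
\[
e(Q)-E_0(f)\ge\frac R{4\pi}\mathcal I,\qquad \mathcal I:=\iint\log^+\Big(\frac{S_0}{2a_0}\Big)f(x)f(x').
\]
Let $m_0=\iint_{|x-x'|>\eps^{1/2}}f(x)f(x')$. Then $m_0\le3\mathcal I/\lambda$ and $J\le\eps^{1/2}+2\ell(L)m_0$. For small $\ell(L)$, the error in \eqref{eq:frozen} can thus be absorbed, and $D(f)\ge c\,\mathcal I+\eps^{1/3}/2$. This proves (i). Fubini's theorem, applied to the sets $\{|x-x'|>\eps^{1/2}\}$ and $\{S_0>4a_0\}$, gives (ii) and (iii).
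\end{proof}

The term $\eps^{1/3}$ makes $D$ unsuitable for very long times, so we introduce a second deficit. Set $\ell_0=\min\{1/10,\ell(2)/4\}$. Let $\mathcal A$ consist of the $\lambda$-densities supported in some vertical translate of the closed disc $B((\frac12,0),\ell_0)$. Define
\[
\Gamma:=\frac1{e'(1/2)}\sim\frac1\lambda,\qquad \mathcal E(f):=E(f)-\frac Q\Gamma,\qquad D_*(f):=\max_{\mathcal A}\mathcal E-\mathcal E(f).
\]
The maximum is attained, by translation invariance and weak-$*$ compactness.

\begin{lemma}\label{lem:max}
For $f\in\mathcal A$,
\begin{equation}\label{eq:compare}
D(f)+c\lambda(Q-\tfrac12)^2\le D_*(f)+2\eps^{1/3}.
\end{equation}
If $D_*(f)\le\lambda^{-20}$, then $\int_{|y|>\lambda^{-10}}f\le D_*(f)$.
\end{lemma}

\begin{proof}
Testing with $f^\circ$ centered at $(\frac12,0)$ gives $\max\mathcal E\ge e(\frac12)-\frac12e'(\frac12)-C\lambda\eps$. Now \eqref{eq:compare} follows from the concavity in \eqref{eq:eprime}.

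If $D_*(f)\le\lambda^{-20}$, then $R=1+o(1)$. Lemma~\ref{lem:conc}(ii), with \eqref{eq:Glog} and \eqref{eq:bath}, gives
\[
\psi_f\ge\frac\lambda{5\pi}\quad\text{on }B(x_0,2\eps^{1/2}),\qquad \psi_f\lesssim\log\lambda\quad\text{on }\supp f\cap\{|y|>\lambda^{-10}\}.
\]
Let $m$ be the mass in the second set. Remove it, and spread it uniformly over the part of $B(x_0,2\eps^{1/2})\cap\{f\le e^{2\lambda}/2\}$ that lies in the disc of radius $\ell_0$ containing $\supp f$. This part has area at least $c\eps$, so the new density $\tilde f$ belongs to $\mathcal A$. The oscillation of $q/\Gamma$ on that disc is at most $(1+o(1))\lambda/(20\pi)$. Since $\mathcal E$ is convex,
\[
D_*(f)\ge\mathcal E(\tilde f)-\mathcal E(f)\ge\int(\psi_f-q/\Gamma)(\tilde f-f)\ge m.\qedhere
\]
\end{proof}

The next lemma says that a density with small deficit moves almost rigidly under its own velocity.

\begin{lemma}\label{lem:rigid}
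Let $f$ be a $\lambda$-density with $1/L\le R\le L$ and $\supp f\subset B(X,\lambda^{-3})$. Then
\begin{equation}\label{eq:rigid1}
\Big|\cB(\varphi)-e'(Q)\int\partial_z\varphi\,f\Big|\lesssim\sqrt{\lambda D(f)}\,\|\nabla\varphi\|_{C^2}.
\end{equation}
If also $|Q-\frac12|\le\ell_0/2$, then
\begin{equation}\label{eq:rigid2}
\Big|\cB(\varphi)-\Gamma^{-1}\int\partial_z\varphi\,f\Big|\lesssim\sqrt{\lambda D_*(f)}\,\|\nabla\varphi\|_{C^2}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|\nabla\varphi\|_{C^2}=1$, and transport $f$ for time $\sigma$ by the field $\nabla^\perp\varphi$. Let $g(\sigma)$ be the deficit $D$, respectively $D_*$, of the result. For $|\sigma|\le c$, the transported density satisfies the hypotheses of Lemma~\ref{lem:conc} with $2L$, respectively belongs to $\mathcal A$. Hence $g\ge0$ there. By \eqref{eq:Gsym} and \eqref{eq:bath}, $g+|g''|\lesssim\lambda$. Taylor's formula gives $|g'(0)|\le g(0)/\sigma+C\lambda\sigma$ for $0<\sigma\le c$, and so $|g'(0)|\lesssim\sqrt{\lambda g(0)}$. In each case $g'(0)$ is the expression to be estimated.
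\end{proof}

\subsection{Confinement of the support}
For each $\lambda$, fix a maximizer $f_*$ of $\mathcal E$ with centroid $(Q_*,0)$. By Lemma~\ref{lem:max}, it is supported within distance $\lambda^{-10}$ of its centroid, and $|Q_*-\frac12|\lesssim\eps^{1/6}$. For $s,v>0$, put $\mu=s/\sqrt{2Q_*}$ and define
\begin{align*}
W_{\lambda,s,v}(q,z)&:=v\Gamma\mu^{-2}f_*(q/\mu^2,z/\mu),\\
\cV_{\lambda,s,v}(Q)&:=v\big(1+\Gamma e'(Q/\mu^2)-\Gamma e'(Q_*)\big).
\end{align*}
The ring $W_{\lambda,s,v}$ has radius $s$ and circulation $\gamma=v\mu\Gamma\sim1/\lambda$. It is bounded by
\[
A_{\lambda,s,v}:=v\Gamma\mu^{-2}e^{2\lambda}\sim e^{2\lambda}/\lambda.
\]
The function $\cV$ will be its self-induced speed. For $s,v,R\in[1/L,L]$, we have $|\cV|+|\cV'|\lesssim1$ and
\begin{equation}\label{eq:speed}
\Big|\cV_{\lambda,s,v}(Q)-\frac{vs}R\Big|\lesssim\frac{|Q-s^2/2|}\lambda.
\end{equation}

\begin{proposition}\label{prop:ring}
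Let $s,v\in[1/L,L]$ and $0\le t_0\le T$. Suppose that $\rho$ solves
\[
\partial_t\rho+\nabla^\perp(\psi_\rho+\Psi)\cdot\nabla\rho=0\qquad\text{on }[t_0,T],
\]
and that $\rho(T)$ is a vertical translate of $W_{\lambda,s,v}$. Let $X(t)$ be the centroid of $\rho/\gamma$. Assume that $1/L\le R(t)\le L$ and
\begin{equation}\label{eq:ambient}
\|\Psi(t)\|_{C^3}\le L(1+t)^{-3},\qquad \int_{t_0}^T\|\partial_t\Psi\|_{C^2}\,dt\le L.
\end{equation}
If $\lambda$ is large in terms of $L$, the following statements hold on $[t_0,T]$, with $C=C(L)$.
\begin{itemize}
\item[(i)] We have $\supp\rho\subset B(X,C\lambda^{-6})$. The average of $\rho$ is at least $A_{\lambda,s,v}/32$ on some ellipse centered in $\supp\rho$, with axes comparable to $\eps$.
\item[(ii)] The centroid satisfies
\[
\dot X=\frac1\gamma\int\nabla^\perp\Psi\,\rho+\Big(\cV_{\lambda,s,v}(Q)+O\big((\lambda^{100}+t)^{-2}\big)\Big)\ez.
\]
\item[(iii)] Let $Y(t)$ be a Lipschitz curve on a subinterval $[t_1,t_2]$ of length at most $L$, and let $|w|+|\dot w|\le L$. Suppose that
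\[
|\dot Y-\dot X-\nabla^\perp\psi_\rho(Y)-w\ez|\le L|Y-X|\qquad\text{whenever }\lambda^{-3}\le|Y-X|\le\lambda^{-2}.
\]
If $|Y-X|\ge\lambda^{-2}$ at $t_2$, then $|Y-X|\ge\lambda^{-2}/C$ on $[t_1,t_2]$.
\item[(iv)] If $\|\Psi(t)\|_{C^3}\le\theta(1+t)^{-3}$ with $\theta$ small in terms of $L$, then
\[
\Big|\int\varphi\big(q,z+v(T-t)\big)\rho(t)-\int\varphi\,\rho(T)\Big|\le C\gamma\theta\|\nabla\varphi\|_{C^2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:scaling}, we may take $\mu=v=1$. This changes $L$ and distances by bounded factors, which do not affect the argument. Then $\rho=\Gamma f$ with $f$ a $\lambda$-density. Write
\begin{gather*}
U=\nabla^\perp\Psi,\qquad \overline U=\int Uf,\qquad a=\|\Psi\|_{C^3},\qquad a_1=\|\partial_t\Psi\|_{C^2},\\
\beta(t)=(\lambda^{100}+t)^{-2},\qquad \nu=\lambda^{-10}.
\end{gather*}
We argue by continuity backward from $T$, assuming that $\supp f\subset B(X,\lambda^{-4})$. This assumption is improved in Step 4. The equation gives
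\begin{equation}\label{eq:weak}
\frac d{dt}\int\varphi f=\Gamma\cB(\varphi)+\int(\partial_t\varphi+U\cdot\nabla\varphi)f,\qquad \frac d{dt}E(f)=-\cB(\Psi).
\end{equation}
In particular, $\dot X=\overline U+\Gamma\cB(z)\ez$. Hence $|\dot X|\lesssim1$ and $|Q(t)-Q_*|\lesssim(1+t)^{-2}$.

\medskip
\noindent\textbf{Step 1: the deficit for $t\ge\lambda^{100}$.}
Here $|Q-\frac12|\le\ell_0/2$. By \eqref{eq:weak} and \eqref{eq:rigid2},
\[
|\dot D_*|=\Big|\cB(\Psi)-\Gamma^{-1}\int\partial_z\Psi\,f\Big|\lesssim a\sqrt{\lambda D_*}.
\]
Since $D_*(T)=0$, it follows that
\begin{equation}\label{eq:late}
D_*(t)\lesssim\lambda(1+t)^{-4}.
\end{equation}
Under the hypothesis of (iv), this argument applies at all times and gives an extra factor $\theta^2$ in \eqref{eq:late}. By \eqref{eq:rigid2} and \eqref{eq:weak}, the time derivative of $\int\varphi(q,z+T-t)f$ is then $O(\theta(1+t)^{-2}\|\nabla\varphi\|_{C^2})$. This proves (iv).

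\medskip
\noindent\textbf{Step 2: the deficit for $t\le\lambda^{100}$.}
The homogeneity of $G$ gives $E=\int(2q\partial_q+z\partial_z)\psi_f\,f$. We decompose
\[
(2q,z)=(2Q,Z)+\tfrac32y+\tfrac12(y_1,-y_2).
\]
By \eqref{eq:Glog} and Lemma~\ref{lem:conc}(i),
\[
\int y\cdot\nabla\psi_f\,f=\frac12\iint(\partial_yG)f(x)f(x')=-\frac R{4\pi}+O(D),
\]
where $\partial_y$ denotes $\partial_V$ for $V(x)=x-X$. Therefore
\[
E=2Q\,\cB(z)-\frac{3R}{8\pi}+\frac12\cB(y_1y_2)+O(D).
\]
Comparing with \eqref{eq:eprime}, we obtain
\begin{equation}\label{eq:virial}
\cB(z)-e'(Q)=-\frac{\cB(y_1y_2)}{4Q}+O(D).
\end{equation}
Define
\[
\Phi(x,t):=\Psi(x)-\Psi(X)-\nabla\Psi(X)\cdot y-\frac{\partial_z\Psi(X)}{4Q}\,y_1y_2.
\]
We have $\dot Q=-\partial_z\Psi(X)+O(aD/\lambda)$. Hence \eqref{eq:weak} and \eqref{eq:virial} give
\[
\dot D=e'(Q)\dot Q+\cB(\Psi)=\cB(\Phi)+O(aD).
\]
Moreover, $|\Phi|\lesssim|y|^2$ and $|\partial_t\Phi|+|\nabla\Phi|\lesssim(a+a_1)|y|$. Using \eqref{eq:weak} once more,
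\[
\Big|\frac d{dt}\Big(D-\Gamma^{-1}\int\Phi f\Big)\Big|\lesssim(a+a_1)D,\qquad \Big|\Gamma^{-1}\int\Phi f\Big|\lesssim\lambda^{-4}D.
\]
At time $\min\{T,\lambda^{100}\}$, we have $D\lesssim\lambda^{-399}$ by \eqref{eq:compare} and \eqref{eq:late}. Gr\"onwall's inequality gives the same bound at all earlier times.

We now combine Steps 1 and 2 with Lemmas~\ref{lem:conc}--\ref{lem:rigid}. At all times,
\begin{gather}
D\lesssim\lambda^{-399},\qquad \int|y|f\lesssim\lambda^{-400},\qquad \int_{|y|>\nu}f\lesssim\lambda\beta^2,\label{eq:small}\\
\Big|\Gamma\cB(\varphi)-\cV(Q)\int\partial_z\varphi\,f\Big|\lesssim\beta\|\nabla\varphi\|_{C^2}.\label{eq:translate}
\end{gather}
For \eqref{eq:translate}, we also used $|\cV(Q)-1|\lesssim(1+t)^{-2}$ at late times and $|\cV(Q)-\Gamma e'(Q)|\lesssim\eps^{1/6}$ at early times. Taking $\varphi=z$ proves (ii). Lemma~\ref{lem:conc}(iii) gives the second assertion of (i).

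\medskip
\noindent\textbf{Step 3: an almost conserved quantity near the core.}
Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Split
\[
G=\widetilde G+G^\flat,\qquad G^\flat=\chi(|x-x'|/\nu)\,G,
\]
and correspondingly $\psi_f=\widetilde\psi+\psi^\flat$. The derivatives of $\widetilde G$ of order $m$ are $O(\lambda\nu^{-m})$.

Consider the annulus $4\nu\le|y|\le\lambda^{-1}$. By \eqref{eq:small}, the mass outside $B(X,\nu)$ contributes a negligible amount to $\widetilde\psi$ and its first two derivatives. Hence \eqref{eq:Glog} gives, on this annulus,
\begin{gather*}
\widetilde\psi=\frac R{2\pi}\log\frac1{|y|}+O(1),\qquad |\nabla^m\widetilde\psi|\lesssim|y|^{-m}\quad(m=1,2),\\
\int(\partial_q+\partial_{q'})\widetilde G\,f(x')\,dx'=\frac{\widetilde\psi}{R^2}+O(1).
\end{gather*}
Apply \eqref{eq:weak} and \eqref{eq:translate} to $\varphi=\widetilde G(x,\cdot)$, cut off at a fixed distance from $X$. Using also (ii), we find
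\begin{align*}
(\partial_t+\dot X\cdot\nabla)\widetilde\psi
&=\int(\overline U+\cV\ez)\cdot(\nabla_x+\nabla_{x'})\widetilde G\,f(x')\,dx'\\
&\qquad+\int(U(x')-\overline U)\cdot\nabla_{x'}\widetilde G\,f(x')\,dx'+O(\lambda^{31}\beta)\\
&=\frac{\dot R}R\,\widetilde\psi+O(a+\lambda^{31}\beta).
\end{align*}
In the last line we used $(\partial_z+\partial_{z'})\widetilde G=0$, and $|U-\overline U|\lesssim a\nu$ on $B(X,\nu)$.

For a bounded Lipschitz function $w(t)$, set
\[
H(x,t):=\frac{2\pi}R\big(\widetilde\psi+\Gamma^{-1}wy_1\big).
\]
On the annulus, $H=\log(1/|y|)+O(1)$ and $|\nabla^mH|\lesssim|y|^{-m}$ for $m=1,2$. The field $\Gamma\nabla^\perp\widetilde\psi+w\ez$ is orthogonal to $\nabla H$. Therefore, along any curve in the annulus with
\[
\dot Y=\dot X+\Gamma\nabla^\perp\widetilde\psi(Y)+w\ez+\varpi,
\]
we have
\begin{equation}\label{eq:H}
\Big|\frac d{dt}H(Y,t)-\varpi\cdot\nabla H\Big|\lesssim a+|\dot w|+\lambda^{31}\beta.
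\end{equation}
In the situation of (iii), $\psi^\flat$ vanishes near $Y$ and $\varpi\cdot\nabla H=O(1)$. Thus $\log|Y-X|$ changes by $O(1)$ during any stay in the region $\lambda^{-3}\le|Y-X|\le\lambda^{-2}$. This proves (iii).

\medskip
\noindent\textbf{Step 4: the support.}
For fluid particles we take $w=-\cV(Q)$. Then $|\dot w|\lesssim a$ and
\[
\varpi=U(Y)-\overline U+O(\beta)+\Gamma\nabla^\perp\psi^\flat(Y).
\]
With a sufficiently large constant $C_0$, define
\[
P:=6\log\lambda-H-C_0\int_t^T(a+\lambda^{31}\beta)\,dt'=\log(\lambda^6|y|)+O(1).
\]
By \eqref{eq:H}, along fluid particles in the annulus,
\begin{equation}\label{eq:P}
\frac{dP}{dt}\ge\Gamma\nabla^\perp\psi^\flat\cdot\nabla P.
\end{equation}
Let $\Theta$ be smooth and nondecreasing, with $\Theta(\sigma)=0$ for $\sigma\le0$ and $\Theta(\sigma)=e^\sigma$ for $\sigma\ge1$. The weight $\mathcal W=\Theta(4\lambda P)$ vanishes for $|y|\le\lambda^{-7}$, and we extend it by zero to the center. It satisfies
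\[
|\nabla\mathcal W|+|\nabla^2\mathcal W|\lesssim\lambda^{16}(1+\mathcal W).
\]
Since $\lambda\nu|\nabla P|\ll1$ for $|y|\ge\lambda^{-7}/2$, the values of $1+\mathcal W$ at points within distance $\nu$ of each other are comparable.

Put $I(t)=\int\mathcal Wf$, so that $I(T)=0$. By \eqref{eq:P} and symmetrization,
\[
-\dot I\le\frac\Gamma2\iint(\partial_{\nabla^\perp\mathcal W}G^\flat)\,f(x)f(x').
\]
The integrand vanishes unless $|x-x'|\le\nu$ and both points lie outside $B(X,\nu)$. The bound \eqref{eq:Gsym} with $m=1$ holds also for $G^\flat$, with the norm of $V$ taken on $B(x,\nu)$. Hence \eqref{eq:bath} and \eqref{eq:small} give
\[
-\dot I\lesssim\lambda^{17}\beta\,(I+\lambda\beta^2).
\]
Since $\int_0^\infty\beta\,dt=\lambda^{-100}$ and $\beta$ is decreasing, we conclude that $I\lesssim\beta^2$.

The set $\{P\ge1\}$ therefore has mass $O(e^{-4\lambda}\beta^2)$. If $P(x)\ge2$, then $B(x,\nu)\subset\{P\ge1\}$, and \eqref{eq:bath} gives $|\nabla\psi^\flat(x)|\lesssim\lambda e^{-\lambda}\beta$. By \eqref{eq:P}, a particle followed backward in time can increase $P$ by only $o(1)$ while $P\ge2$. At time $T$ the support lies in $B(X,\nu)$. Thus $P\le3$ on the part of the support in the annulus, and $\supp f\subset B(X,C\lambda^{-6})$. This closes the continuity argument and proves (i).
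\end{proof}

\section{A relay of vortex rings}\label{sec:relay}

Fix $M\ge3$ and $0<d<1/10$. The driving ring is $W_0:=W_{\lambda_0,1,1}$, where $\lambda_0$ is large in terms of $M$ and $d$. Let $\gamma_0$ be its circulation and $\Psi_0:=\psi_{W_0}$.

\subsection{The reference trajectories}\label{sub:plan}
In this subsection, the constants in $O(\cdot)$ depend only on $M$ and $d$. Put $\zeta=z-t$. For $1+d/2\le r\le M+3$, the function $\Psi_0(q,\zeta)$ and its derivatives are $O(\gamma_0(1+|\zeta|)^{-3})$. The model for a weak ring is
\begin{equation}\label{eq:model}
\dot x=\nabla^\perp\Psi_0(q,z-t)+\frac{vs}r\,\ez,\qquad s\in[1+\tfrac{3d}4,M+2],\quad v\in[\tfrac14,\tfrac12]\cup[2,3].
\end{equation}
It conserves $\Psi_0(q,\zeta)+vsr-r^2/2$, and the $r$-derivative of $vsr-r^2/2$ at $r=s$ has modulus at least $1/2$. By the implicit function theorem, there is an orbit on which
\[
r=s+O(\gamma_0(1+|\zeta|)^{-3}),\qquad \dot\zeta=v-1+O(\gamma_0(1+|\zeta|)^{-3}).
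\]
The remainders are functions of $(\zeta,s)$ whose first derivatives obey the same bounds. Integrating, for each $b\in\R$ we obtain a solution $x(t;s,v,b)$ with $r\to s$ and $z-vt\to b$ as $t\to+\infty$. Uniformly in $t\in\R$,
\begin{equation}\label{eq:straight}
|r-s|+|z-b-vt|+|\dot r|+|\dot z-v|+|\partial_sr-1|+|\partial_sz|=O(\gamma_0).
\end{equation}
For each $v$, such a solution passes through any given point with $1+d\le r\le M+1$ at any given time.

Define
\[
v_k=2+\frac1k\quad(k\text{ odd}),\qquad v_k=\frac12-\frac1{2k}\quad(k\text{ even}).
\]
Start at time $\tau_0=0$ from $(r,\zeta)=(1+d,d)$. For $k\ge1$, let $x_k=x(\cdot\,;s_k,v_k,b_k)$ pass through the current point at time $\tau_{k-1}$. Follow it until the time $\tau_k$ at which $\zeta=2d$ if $k$ is odd, or $\zeta=d$ if $k$ is even. Then $d/3\le\tau_k-\tau_{k-1}\le3d$.

Since $G$ decreases in $|z-z'|$, we have $\dot q=-\partial_z\Psi_0>0$ for $\zeta\in[d,2d]$. While $r\le M+1$, the gain in $r$ at each step is $O(\gamma_0)$, and it is bounded below by a positive constant depending on $M,d,\lambda_0$. Let $N\ge2$ be the first index with $r(\tau_N)\ge M+\frac12$. Then
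\[
s_N\ge M+\tfrac14,\qquad s_k\le M+1,\qquad |s_k-s_{k-1}|=O(\gamma_0).
\]
We also set $x_0(t)=(\frac12,t)$, $h=d/100$ and $\varsigma_k=(-1)^{k+1}$.

We shall vary the radii $s_2,\dots,s_N$. For $p=(p_2,\dots,p_N)\in[-1,1]^{N-1}$, put
\[
s_k^p=s_k+\eta_kp_k,\qquad x_k^p=(q_k^p,z_k^p)=x(\cdot\,;s_k^p,v_k,b_k),
\]
with $s_1^p=s_1$ and $x_k^p=x_k$ for $k=0,1$.

\begin{lemma}\label{lem:plan}
There are small $\eta_2,\dots,\eta_N>0$ and $c>0$ such that the following statements hold for every $p$ and $t\ge0$.
\begin{itemize}
\item[(i)] If $0\le l<k\le N$, then $|x_k^p-x_l^p|\ge c(1+t)$ for $t\ge\tau_{k-1}-h$. The exception is $l=k-1\ge1$, where this holds for $t\ge\tau_{k-1}+h$.
\item[(ii)] For $k\ge2$, consider the curve $y_k^p=(q_k^p-q_{k-1}^p,\ \varsigma_k(z_k^p-z_{k-1}^p))$. Its second component has derivative at least $1$, and vanishes at a time within $h/2$ of $\tau_{k-1}$.
\item[(iii)] If $p_k=\pm1$, then $y_k^p$ stays at distance at least $c$ from the half-line $\{(\sigma,0):\pm\sigma\le0\}$.
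\end{itemize}
\end{lemma}

\begin{proof}
For $l=0$, use $r_k\ge1+d/2$ and $|v_k-1|\ge1/2$. Let $1\le l\le k-2$. By \eqref{eq:straight}, $\varsigma_l(z_l-z_k)$ is within $O(\gamma_0)$ of an affine function of $t$. This function is at least $d/10$ at time $\tau_{k-1}-h$, since trajectory $l$ left the strip $d\le\zeta\le2d$ at time $\tau_l\le\tau_{k-1}-d/3$. Its slope $\varsigma_l(v_l-v_k)$ is positive by the choice of the speeds. For $l=k-1$, we have $\varsigma_k(v_k-v_{k-1})\ge3/2$ and $x_k(\tau_{k-1})=x_{k-1}(\tau_{k-1})$. This proves (i) and (ii) for $p=0$, and both persist for small $\eta_k$.

Choose $\eta_N$ small, and then $\eta_{k-1}\ll\eta_k$ successively. If $p_k=\pm1$, then at time $\tau_{k-1}$ the difference of the radii is $\pm\eta_k(1+O(\gamma_0))+O(\eta_{k-1})$. The difference of the heights is $O(\gamma_0\eta_k+\eta_{k-1})$. By (ii) and \eqref{eq:straight}, when the second component of $y_k^p$ vanishes, the first has sign $\pm$ and modulus at least $\eta_k/2$. This gives (iii).
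\end{proof}

\subsection{The relay under the Euler flow}
Given $\lambda_1,\dots,\lambda_N$ and a final time $T$, we prescribe $\xi(T)=\sum_{k=0}^N\rho_k(T)$ as follows. The ring $\rho_0(T)$ is $W_0$, translated to height $T$. For $k\ge1$, the ring $\rho_k(T)$ is $W_{\lambda_k,s_k^p,v_k}$, translated to height $b_k+v_kT$. We consider a solution of
\begin{equation}\label{eq:forced}
\partial_t\xi+\nabla^\perp(\psi_\xi+\Psi^{\rm ext})\cdot\nabla\xi=0\qquad\text{on }[t_0,T],\quad t_0\ge0.
\end{equation}
Let $\rho_k(t)$ be the transported rings, with circulations $\gamma_k$, centroids $X_k=(Q_k,Z_k)$ and stream functions $\psi_k$. For $k\ge2$, put
\[
g_k:=\varsigma_k(Z_k-Z_{k-1}),\qquad Y_k:=(Q_k-Q_{k-1},\,g_k).
\]
The external field will be small on
\[
\Omega(t):=\{\tfrac12\le r\le M+3,\quad t/5-d\le z\le4t+3d\},
\]
in the sense that
\begin{equation}\label{eq:ext}
\|\Psi^{\rm ext}(t)\|_{C^3(\Omega(t))}\le\theta(1+t)^{-3},\qquad \int_{t_0}^T\|\partial_t\Psi^{\rm ext}\|_{C^2(\Omega(t))}\,dt\le\theta.
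\end{equation}

Seen backward in time, ring $k$ approaches ring $k-1$ from the side $g_k>0$. We want it to be captured rather than to pass by. The next proposition describes the solution until some ring has passed by.

\begin{proposition}\label{prop:relay}
There are $\theta,T_*,\delta_2,\dots,\delta_N>0$ and $\lambda_1,\dots,\lambda_{N-1}$ such that the following holds for all sufficiently large $\lambda_N$, all $T\ge T_*$ and all $p$. Assume \eqref{eq:ext} and
\begin{equation}\label{eq:nopass}
g_k\ge-\delta_k\quad\text{on }[t_0,T],\qquad 2\le k\le N.
\end{equation}
Then $\int\xi\le2\gamma_0$, and for $t\in[t_0,T]$ we have the following.
\begin{itemize}
\item[(a)] The support of $\xi(t)$ lies in $\Omega(t)$, at distance at least $d/4$ from its boundary. If $t\le h$, it lies in $B((\frac12,0),3d)$.
\item[(b)] $Y_k(t)\ne0$. Let $\vartheta_k$ be the continuous argument of $Y_k$ with $\vartheta_k(T)\in(0,\pi)$. If $g_k(t)=-\delta_k$, then $\dot g_k(t)>0$. In that case $\vartheta_k(t)<0$ if $p_k=1$, and $\vartheta_k(t)>\pi$ if $p_k=-1$.
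\item[(c)] If $t\ge T_*$, the average of $\xi(t)$ is at least $A_{\lambda_N,s_N^p,v_N}/32$ on an ellipse in $\{r\ge M\}$, centered in $\Omega(t)$, with axes comparable to $e^{-\lambda_N}$.
\end{itemize}
\end{proposition}

\begin{proof}
Constants may now depend on the reference trajectories. First choose $\eta>0$ much smaller than $h$ and the constant $c$ of Lemma~\ref{lem:plan}. Then choose $\theta$ small and $T_*>\tau_N+h$ large. The remaining parameters are chosen in the order
\begin{equation}\label{eq:order}
\delta_2,\ \lambda_1,\ \delta_3,\ \lambda_2,\ \dots,\ \delta_N,\ \lambda_{N-1},\ \lambda_N,
\end{equation}
each $\delta$ small and each $\lambda$ large in terms of all the preceding choices.

For $k\ge2$, call ring $k$ \emph{free} at time $t$ if $|Y_k|\ge\delta_k/4$ on all of $[t,T]$, and \emph{attached} otherwise. Rings $0$ and $1$ are always free. We prove the following assertions by continuity backward from $T$.
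\begin{itemize}
\item[(H1)] $\supp\rho_k\subset B(X_k,\lambda_k^{-5})$ for all $k$.
\item[(H2)] If ring $k$ is free, then $|X_k-x_k^p|\le\eta$, and $t\ge\tau_{k-1}-h$ when $k\ge2$.
\item[(H3)] For $k\ge2$, we have $|Y_k|\ge\lambda_{k-1}^{-3}$. If ring $k$ is attached, then $|Y_k|\le2\delta_k$.
\end{itemize}
They hold strictly at time $T$. We assume them on an interval ending at $T$, and improve each of them.

\medskip
\noindent\textbf{Step 1: separation and confinement.}
By (H2), Lemma~\ref{lem:plan}(i) and induction on $k$, ring $k$ is free for $t\ge\tau_{k-1}+h$. Hence at each time the free rings are $0,\dots,n$ for some $n$. The other rings are within $2\sum_{i>n}\delta_i$ of ring $n$. By (H3) and \eqref{eq:order}, we conclude that
\begin{equation}\label{eq:sep}
|X_k-X_l|\ge\tfrac12\lambda_l^{-3}\qquad(l<k).
\end{equation}
For $t\ge\tau_N+h$, all mutual distances are at least $c(1+t)/2$.

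Let $K_l$ bound the velocity on $\supp\rho_l$ due to $\Psi^{\rm ext}$ and the other rings. By \eqref{eq:Gfar}, \eqref{eq:sep} and \eqref{eq:order}, the rings with larger index contribute at most $1$. So $K_l$ depends only on the reference trajectories and on $\lambda_0,\dots,\lambda_{l-1}$. Use \eqref{eq:weak}, the bound $|\cB(\varphi)|\lesssim\lambda_l\|\nabla\varphi\|_{C^1}$, and $\gamma_l\lambda_l\lesssim1$. We get $|\dot X_l|\lesssim1+K_l$, and at distance at least $\varrho$ from $\supp\rho_l$,
\[
|\nabla^m\psi_l|+|\partial_t\nabla^m\psi_l|\le C(\varrho,K_l)\,\gamma_l\,(1+|x-X_l|)^{-3},\qquad m\le3.
\]

Now fix $k$. Multiply $\Psi^{\rm ext}+\sum_{l<k}\psi_l$ by a cutoff centered at $X_k$, at scale $\lambda_{k-1}^{-3}/8$, or $d/8$ if $k=0$. The result satisfies \eqref{eq:ambient} with a constant that depends only on the reference trajectories and on $\lambda_0,\dots,\lambda_{k-1}$. Multiply $\sum_{l>k}\psi_l$ by a cutoff centered at $X_k$ at scale $\lambda_k^{-4}$. By \eqref{eq:order}, the result satisfies \eqref{eq:ambient} with a constant as small as we wish in terms of $\lambda_k$.

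These cutoffs do not change the velocity on $\supp\rho_k$. Thus Proposition~\ref{prop:ring} applies to ring $k$, with a constant $L_k$ fixed before $\delta_{k+1}$ and $\lambda_k$ are chosen. For $k=0$ we can take $L_0=2$. Part (i) of that proposition improves (H1).

\medskip
\noindent\textbf{Step 2: free rings.}
Let $\kappa>0$ denote a quantity that can be made as small as we wish in terms of $\eta$, by the choice of $\theta$ and \eqref{eq:order}. Apply Proposition~\ref{prop:ring}(iv) to ring $0$. With $\varphi=q$ and $\varphi=z$, it gives $|X_0-x_0|\le\kappa$. With $\varphi$ a suitably translated and cut off copy of $\nabla_xG(x,\cdot)$, it gives
\[
|\nabla\psi_0(x,t)-\nabla\Psi_0(q,z-t)|\le\kappa(1+t)^{-3}
\]
on the support of each free ring $k\ge1$.

Such a ring is at distance at least $c(1+t)/2$ from the rings $l<k$. The only exception is ring $k-1$ for $t\le\tau_{k-1}+h$, where the distance is at least $\delta_k/4$. Since $\lambda_{k-1}$ is chosen after $\delta_k$, the velocity induced on ring $k$ by $\Psi^{\rm ext}$ and all the rings $l\ne0,k$ is at most $\kappa(1+t)^{-3}$. In particular, $|Q_k-(s_k^p)^2/2|\lesssim(1+t)^{-2}$.

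Put $\Delta=X_k-x_k^p$. By Proposition~\ref{prop:ring}(ii), \eqref{eq:speed} and \eqref{eq:model},
\begin{align*}
|\dot\Delta_q|&\lesssim(1+t)^{-3}(|\Delta|+\kappa),\\
|\dot\Delta_z|&\lesssim|\Delta_q|+(1+t)^{-3}|\Delta|+\kappa(1+t)^{-3/2}.
\end{align*}
Also $|\Delta_q(T)|\lesssim T^{-3}$ and $|\Delta_z(T)|\lesssim T^{-2}$. Integrating the first inequality and inserting it into the second, we get
\[
|\Delta(t)|\lesssim\kappa+T_*^{-2}+\int_t^T(1+t')^{-2}|\Delta(t')|\,dt'.
\]
By Gr\"onwall's inequality, we may arrange that
\begin{equation}\label{eq:track}
|\Delta|+|\dot\Delta|\le\eta/2.
\end{equation}
If ring $k\ge2$ were free at time $\tau_{k-1}-3h/4$, then Lemma~\ref{lem:plan}(ii) would give $g_k\le-h/4+2\eta<-\delta_k$. This contradicts \eqref{eq:nopass}. Thus (H2) is improved.

\medskip
\noindent\textbf{Step 3: neighboring rings.}
Let $k\ge2$, and suppose that $|Y_k|\le3\delta_k$. Subtract the equations of Proposition~\ref{prop:ring}(ii) for rings $k$ and $k-1$. We obtain
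\begin{equation}\label{eq:relative}
\dot X_k-\dot X_{k-1}=\nabla^\perp\psi_{k-1}(X_k)+w_k\ez+O(L_{k-1}|Y_k|),
\end{equation}
where
\[
w_k:=\cV_{\lambda_k,s_k^p,v_k}(Q_{k-1})-\cV_{\lambda_{k-1},s_{k-1}^p,v_{k-1}}(Q_{k-1}).
\]
Indeed, the velocity due to $\Psi^{\rm ext}$ and the rings $l<k-1$ is $O(L_{k-1})$-Lipschitz on a disc containing both rings. All the other errors are $O(\lambda_{k-1}^{-3})$, by (H1) and \eqref{eq:order}, and so they are $O(|Y_k|)$ by (H3).

We have $|w_k|+|\dot w_k|\lesssim L_{k-1}$. After enlarging $L_{k-1}$, Proposition~\ref{prop:ring}(iii) applies to ring $k-1$ and the curve $X_k$, for $t\le\tau_N+h$. It gives $|Y_k|\ge\lambda_{k-1}^{-2}/C(L_{k-1})$, which improves the lower bound in (H3).

By \eqref{eq:speed} and the choice of the speeds, $\varsigma_kw_k\ge w_0:=1/(M+3)$. If $\delta_k/4\le|Y_k|\le3\delta_k$, the first and last terms on the right of \eqref{eq:relative} are $O(\gamma_{k-1}/\delta_k+L_{k-1}\delta_k)$. Hence, by \eqref{eq:order},
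\begin{equation}\label{eq:wind}
|\dot Y_k-(0,\varsigma_kw_k)|\le w_0/10.
\end{equation}
Follow backward in time an excursion of an attached ring outside the disc $|Y_k|\le\delta_k/4$. By \eqref{eq:wind}, $g_k$ decreases along it, and by \eqref{eq:nopass} it decreases by at most $5\delta_k/4$. The first component of $Y_k$ changes by at most one ninth of this amount. Therefore $|Y_k|\le3\delta_k/2$. This improves (H3) and closes the continuity argument.

\medskip
\noindent\textbf{Step 4: conclusion.}
The bound on the circulation follows from \eqref{eq:order}. Assertion (a) follows from (H1)--(H3) and \eqref{eq:straight}, since all the rings $k\ge2$ are attached for $t\le h$. For $t\ge T_*$, ring $N$ is free and its radius exceeds $M+\frac18$. So Proposition~\ref{prop:ring}(i) gives (c).

Suppose that $g_k(t)=-\delta_k$. Then $\dot g_k(t)>0$, by \eqref{eq:wind} if ring $k$ is attached, and by \eqref{eq:track} and Lemma~\ref{lem:plan}(ii) if it is free. If $p_k=\pm1$, then by (H2) and Lemma~\ref{lem:plan}(iii), ring $k$ remains free and $Y_k$ avoids the half-line $\{(\sigma,0):\pm\sigma\le0\}$. Thus $\vartheta_k\in(-\pi,\pi)$ if $p_k=1$, and $\vartheta_k\in(0,2\pi)$ if $p_k=-1$. Since $g_k(t)<0$, this proves (b).
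\end{proof}

\section{Unbounded growth from compactly supported data}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scaling} and vertical translation, we may assume that $\mathcal U$ contains $B(\bar x,4d_0)$, where $\bar x=(\frac12,0)$ and $0<d_0<1/20$.

\medskip
\noindent\textbf{Step 1: choice of the relays.}
For $j\ge1$, take a relay with $M=M_j:=j+2$ and $d=d_j:=100^{-j}d_0$. Translate it vertically by $10d_j$, and slow it down by a factor $\sigma_j$, replacing $\xi(x,t)$ by $\sigma_j\xi(x,\sigma_jt)$. Its region becomes
\[
\Omega_j(t)=\{\tfrac12\le r\le M_j+3,\quad 9d_j+\sigma_jt/5\le z\le13d_j+4\sigma_jt\}.
\]
Let $\theta_j$ be its tolerance in \eqref{eq:ext}, and let $\Lambda_j$ be its last parameter $\lambda_N$. We choose $\sigma_j$ so that $\sigma_j\max_pA_{\lambda_N,s_N^p,v_N}=1$. For large $\Lambda_j$, all the rings of the relay are then bounded by $1$, and $\sigma_jA_{\lambda_N,s_N^p,v_N}\ge1/2$ for all $p$. Define also $T_0=0$ and
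\[
T_j:=e^{\Lambda_j}\Lambda_j^{-1/4}.
\]
Since $\sigma_j\sim\Lambda_je^{-2\Lambda_j}$, as $\Lambda_j\to\infty$ we have
\begin{equation}\label{eq:limits}
\sigma_jT_j\to0,\qquad e^{-\Lambda_j}T_j\to0,\qquad \sigma_j^{-1}T_j^{-2}\sim\Lambda_j^{-1/2}\to0.
\end{equation}
Here and below, constants may depend on everything chosen before $\Lambda_j$. We use Proposition~\ref{prop:relay} for relay $j$ only when $t\ge T_j$. Before that time it is almost passive.

The relays are chosen successively. Within relay $j$, the parameter $\lambda_0$ is chosen first and $\Lambda_j$ last. We require that $T_j>T_{j-1}$, that $\sigma_j\le\sigma_{j-1}/100$ for $j\ge2$, and that $\sigma_jT_j$ be less than the parameter $h$ of the relay. We also require its circulation and final impulse to be at most $2^{-j}$. By \eqref{eq:FS}, every finite superposition of relays then has velocity bounded by an absolute constant. Thus the stream function of each relay, as well as its time derivative, can be estimated away from its support by its circulation and \eqref{eq:Gfar}.

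For a superposition $\sum_{j\le n}\xi^j$, we shall maintain the inclusions
\begin{equation}\label{eq:incl}
\begin{aligned}
\supp\xi^j(t)&\subset\Omega_j(t)&&\text{if }t\ge T_j,\\
\supp\xi^j(t)&\subset B(\bar x,3d_i)&&\text{if }T_i\le t\le T_j,\quad 0\le i<j.
\end{aligned}
\end{equation}
The parameters can be chosen so that \eqref{eq:incl} implies the four properties below. By the \emph{displacement} due to a relay in a set, we mean the time integral of the supremum of $|\nabla\psi_{\xi^j}|$ on that set.

\begin{itemize}[itemsep=3pt]
\item[(R1)] \emph{For $t\ge T_j$, the displacement due to relay $j$ in $B(\bar x,4d_j)$ is at most $d_j/10$.} The distance from this disc to $\Omega_j(t)$ is at least $5d_j+\sigma_jt/5$. So the displacement is at most $C(M_j,d_j)\gamma_0$, and it suffices to take $\lambda_0$ large.

\item[(R2)] \emph{For $t\le T_j$, the displacement due to relay $j$ in $B(\bar x,4d_0)$ is at most $d_j/10$.} By \eqref{eq:Gfar} and \eqref{eq:bath}, its velocity is $O(\sigma_j\sum_k\gamma_ke^{\lambda_k})=O(e^{-\Lambda_j})$. Now use \eqref{eq:limits}.

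\item[(R3)] \emph{For $t\ge T_j$, the relays $i<j$ together cause a displacement of at most $d_j/10$ in $B(\bar x,4d_0)$. In the units of relay $j$, their field satisfies \eqref{eq:ext} with $\theta_j/2$.} Relay $i$ is at distance at least $\sigma_it/10$ from $\Omega_j(t)\cup B(\bar x,4d_0)$. Hence the stream function and its relevant space and time derivatives are $O(t^{-3})$ there. The displacement is $O(T_j^{-2})$. The two constants in \eqref{eq:ext} are $O(\sigma_j^{-1}T_j^{-3})$ and $O(\sigma_j^{-1}T_j^{-2})$, and both tend to zero by \eqref{eq:limits}.

\item[(R4)] \emph{For $i<j$ and $t\ge T_i$, the field of relay $j$ satisfies \eqref{eq:ext} with $2^{-j}\theta_i/2$, in the units of relay $i$.} Relay $j$ is at distance at least $6d_i+\sigma_it/10$ from $\Omega_i(t)$, and its circulation tends to zero as $\Lambda_j\to\infty$.
\end{itemize}
None of these choices depends on $n$, on the final time, or on $p$.

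\medskip
\noindent\textbf{Step 2: finite superpositions.}
Fix $n$, and let $t_j^*:=\max\{T_j,T_*^{(j)}/\sigma_j\}$, where $T_*^{(j)}$ is the time $T_*$ of relay $j$. Choose $T>\max\{n,t_1^*,\dots,t_n^*\}$. At time $T$, prescribe the sum of the final data of relays $1,\dots,n$. All the rings have disjoint supports, so this datum takes values in $[0,1]$. It depends continuously in $L^1$ on the combined parameter $p=(p_{j,k})$, which ranges over a cube. Solve \eqref{eq:ham} backward to time $0$, and let $g_{j,k}$, $\vartheta_{j,k}$, $\delta_{j,k}$ be the quantities of Proposition~\ref{prop:relay} for relay $j$.

Call $t\in[0,T]$ \emph{admissible} if
\[
g_{j,k}\ge-\delta_{j,k}\quad\text{on }[\max\{t,T_j\},T]\qquad\text{for all }j,k.
\]
The admissible times form an interval $[t_*(p),T]$. We claim that \eqref{eq:incl} holds on it, and argue again by continuity backward from $T$.

As long as \eqref{eq:incl} holds, (R3) and (R4) show that Proposition~\ref{prop:relay} applies to relay $j$ for $t\ge T_j$. Part (a) improves the first inclusion. It also gives $\supp\xi^j(T_j)\subset B(\bar x,13d_j)$ if $T_j$ is admissible. Let $i<j$, and follow a particle of relay $j$ backward from $T_j$ to a time $t\ge T_i$. Its motion has three sources:
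\begin{itemize}
\item the relays $l<i$, which are covered by (R3);
\item a relay $l$ with $i\le l<j$ at times after $T_l$, when the particle lies in $B(\bar x,3d_l)$ and (R1) applies;
\item a relay $l>i$ at times before $T_l$, which is covered by (R2).
\end{itemize}
The total displacement is at most $d_i/10+\sum_{l\ge i}d_l/5\le d_i/2$. Hence the particle lies in $B(\bar x,d_i)$. This improves the second inclusion and proves the claim.

\medskip
\noindent\textbf{Step 3: selection of the parameters.}
We show that $t_*(p)=0$ for some $p$. Let $\mathcal F_{j,k}^+$ be the set of $p$ for which some admissible $t\ge T_j$ satisfies
\[
g_{j,k}(t)=-\delta_{j,k},\qquad \vartheta_{j,k}(t)<0.
\]
Define $\mathcal F_{j,k}^-$ in the same way, with $\vartheta_{j,k}(t)>\pi$. Whenever $g_{j,k}<0$, the argument $\vartheta_{j,k}$ lies outside $[0,\pi]$. Consequently, if $t_*(p)>0$, then $p$ belongs to one of these sets.

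The sets $\mathcal F_{j,k}^\pm$ are closed. Indeed, the centroids depend continuously on $(p,t)$, admissibility is a closed condition, and the curves $Y_k$ avoid the origin at admissible times $t\ge T_j$. By the inequality $\dot g_k>0$ in Proposition~\ref{prop:relay}(b), an admissible $t\ge T_j$ with $g_{j,k}(t)=-\delta_{j,k}$ must equal $\max\{t_*(p),T_j\}$. Hence $\mathcal F_{j,k}^+$ and $\mathcal F_{j,k}^-$ are disjoint. By the same proposition, $\mathcal F_{j,k}^\pm$ does not meet the face $\{p_{j,k}=\mp1\}$.

Thus the closed sets $\mathcal C_{j,k}^\pm:=\mathcal F_{j,k}^\pm\cup\{p_{j,k}=\pm1\}$ are disjoint for each $(j,k)$. The continuous function
\[
\operatorname{dist}(p,\mathcal C_{j,k}^-)-\operatorname{dist}(p,\mathcal C_{j,k}^+)
\]
is negative on the face $\{p_{j,k}=-1\}$ and positive on the opposite face. By the Poincar\'e--Miranda theorem, all these functions vanish at a common point $p$. This point belongs to none of the sets $\mathcal C_{j,k}^\pm$, and therefore $t_*(p)=0$.

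\medskip
\noindent\textbf{Step 4: passage to the limit.}
Let $\xi^{(n)}$ be the solution selected in Step 3. By \eqref{eq:incl}, its initial datum is supported in $B(\bar x,3d_0)$, and it takes values in $[0,1]$. Along a subsequence, these data converge weakly-$*$ to some $\xi_0$ with the same properties. By the stability property in Section~\ref{sec:pre}, $\xi^{(n)}(t)$ converges weakly-$*$ to the solution $\xi(t)$ with datum $\xi_0$, for every $t\ge0$.

Fix $j$ and $t\ge t_j^*$. For all large $n$, Proposition~\ref{prop:relay}(c) provides an ellipse in $\{r\ge M_j\}$ on which the average of $\xi^{(n)}(t)$ is at least $1/64$. The centers of these ellipses lie in $\Omega_j(t)$, and their axes are bounded above and below independently of $n$. Along a further subsequence, their indicator functions converge in $L^1$. Hence the average of $\xi(t)$ on the limiting ellipse is at least $1/64$. Since $M_j\to\infty$, this proves \eqref{eq:main} for $\omega_0=r\xi_0$.
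\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Take the solution of Theorem~\ref{thm:main} and a time $t$ with $\|\omega(\cdot,t)\|_{L^\infty}>K$. Mollifications of $\xi_0$ take values in $[0,1]$ and are eventually supported in $\mathcal U$. The corresponding vorticities converge weakly-$*$ at time $t$. The conclusion follows from the lower semicontinuity of the $L^\infty$ norm.
\end{proof}

\end{document}
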